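\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\allowdisplaybreaks

\begin{document}
\title{Ranking by scoring: fast rates without Rademacher chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
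\maketitle

\begin{abstract}
The fast-rate bound of Cl\'emen\c{c}on, Lugosi and Vayatis for empirical
minimization of the ranking risk contains three terms that account for a
degenerate $U$-process. We prove a bound without these terms for every class of
ranking rules defined by scoring functions. The excess risk is controlled by a
single local Rademacher average, that of the rank transforms of the scores. The
main tool is a contraction inequality for $U$-processes with a discontinuous
sign kernel, which is sharp up to a term of order $1/n$. For {\sc vc} classes
and noise exponent $\beta<1$ we improve the rate $(V\log n/n)^{1/(2-\beta)}$ to
$(V/n)^{(1+\beta)/2}$ and show that this is optimal. High-dimensional linear
scoring is also treated.
\end{abstract}

\section{Introduction}

In most applications of ranking, one orders the instances by the values of a
real-valued scoring function, and a natural way to choose this function is to
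minimize the fraction of wrongly ordered pairs in a sample. Maximization of the
empirical {\sc auc} and Han's maximum rank correlation estimator \cite{Han} are
of this form. Cl\'emen\c{c}on, Lugosi and Vayatis \cite{CLV} showed that such
minimizers may converge faster than $n^{-1/2}$. Their main theorem rests on
Hoeffding's decomposition. The linear part of the empirical risk contributes a
local modulus of continuity. The degenerate part contributes a Rademacher chaos
and two related suprema, all taken over the whole class.

Later work has refined the treatment of the degenerate part. See Adamczak
\cite{Ada} for moment inequalities, and Chen and Kato \cite{CK} and Minsker and
Yao \cite{MY} for classes of {\sc vc} type. For convex or Lipschitz surrogate
losses, fast rates were obtained by Rejchel \cite{Rej} and by Zhou et al.\
\cite{Zhou}, and Agarwal \cite{Aga} bounds the ranking regret by surrogate
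regrets. The closest predecessor of our main inequality is due to Maurer and
Pontil \cite{MP}, who bound a $U$-process with a \emph{Lipschitz} kernel by the
Gaussian average of the underlying functions. The kernel of the ranking risk is
not Lipschitz. Smoothing it at a fixed scale $h$ turns a complexity $R$ into
$R/h+h$, which is at best of order $\sqrt R$.

In this paper we show that for scoring rules the discontinuity costs nothing.
The empirical ranking risk obeys the bound that the contraction principle and
Talagrand's inequality would give for a sample mean of Lipschitz losses. No
entropy or {\sc vc} condition is needed. As a result the chaos terms disappear
from the fast-rate theorem, the complexity has to be controlled only near one
reference score, the confidence term becomes additive, and the approximation
error has leading constant one. The restriction to scoring rules is necessary:
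we give a class of intransitive rules for which the chaos terms cannot be
dropped. We also sharpen the passage from noise conditions to variance bounds,
which improves the exponent of $n$ in the examples of \cite{CLV}.

The proof smooths the sign at a scale that adapts to the local crowding of the
scores in the sample, and combines this with the theorem of Bednorz and
Lata{\l}a \cite{BL} on Bernoulli processes. A ghost sample argument then shows
that a class with a small Rademacher average cannot produce much crowding.

Section \ref{sec:model} sets up the model. Section \ref{sec:erm} determines the
size of the uniform deviations of the empirical risk. The main theorem is in
Section \ref{sec:fast}, and Section \ref{sec:ex} gives applications and lower
bounds. The contraction inequality is proved in Section \ref{sec:moment}, which
does not depend on the earlier results. Facts quoted from the literature are
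stated in the Appendix as (F1)--(F6).

\section{The ranking problem}\label{sec:model}

Let $(X,Y),(X',Y'),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d.\ in $\X\times\R$, with
$n\ge2$. The risk and the empirical risk of a rule $r:\X^2\to\{-1,1\}$ are
\[
L(r)=\PP\{(Y-Y')r(X,X')<0\},\qquad
L_n(r)=\frac1{n(n-1)}\sum_{i\ne j}\I\{(Y_i-Y_j)r(X_i,X_j)<0\}.
\]
Let $\mu(x,x')=\E[\sgn(Y-Y')\mid X=x,X'=x']$, where $\sgn0=0$. The rule
$r^*=2\I\{\mu\ge0\}-1$ has the smallest risk $L^*$, and
$\Lambda(r)=L(r)-L^*$ is the excess risk. In the \emph{bipartite} problem
$Y\in\{-1,1\}$ and $\mu(x,x')=\eta(x)-\eta(x')$, with
$\eta(x)=\PP\{Y=1\mid X=x\}$.

A scoring function $s:\X\to\R$ defines the rule
$r_s(x,x')=2\I\{s(x)\ge s(x')\}-1$, and we identify $s$ with $r_s$. Put
$\chi_s(x,x')=\sgn(s(x)-s(x'))$. Averaging over the two orders of each pair gives
\begin{align}
L_n(s)&=\frac1{2n(n-1)}\sum_{i\ne j}
 \bigl(\I\{Y_i\ne Y_j\}-\sgn(Y_i-Y_j)\chi_s(X_i,X_j)\bigr),\label{eq:Ln}\\
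\Lambda(s)&=\tfrac12\E\bigl[(|\mu|-\mu\chi_s)(X,X')\bigr].\label{eq:Lambda}
\end{align}

The risk does not change under strictly increasing transformations of $s$, so it
is natural to normalize the scores. Attach to each observation an independent
variable $\zeta$, uniform on $[0,1]$, and write $Z=(X,Y,\zeta)$. The \emph{rank
transform} of $s$ is
\[
u_s(Z)=u_s(X,\zeta),\qquad
u_s(x,\zeta)=\PP\{s(X')<s(x)\}+\zeta\,\PP\{s(X')=s(x)\}.
\]
The variable $u_s(Z)$ is uniform on $[0,1]$, see \cite{Rus}. It follows from the
definition that
\begin{gather}
\E[\sgn(u_s(Z)-u_s(Z'))\mid X,X']=\chi_s(X,X')\quad\text{a.s.},\label{eq:ties}\\
|u_s(x,\zeta)-u_{s'}(x,\zeta)|\le\PP\{\chi_s(x,X')\ne\chi_{s'}(x,X')\}.
\label{eq:dis}
\end{gather}

\begin{remark}{\sc (ties.)}
The variable $\zeta$ is used only in the analysis. If $s(X)$ has no atoms, then
$u_s$ is simply $s$ composed with the distribution function of $s(X)$.
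\end{remark}

\begin{remark}{\sc (conventions.)}
Classes of functions are countable and their members are measurable. We write
$\|f\|$ for the $L_2$ norm of $f(Z)$, $\|\cdot\|_q$ for the $L_q$ norm of a
random variable, and $|\cdot|_1$, $|\cdot|_2$ for norms of vectors. With
independent random signs $\epsilon_i$,
\[
R_n(\cF)=\E\sup_{f\in\cF}\Bigl|\frac1n\sum_{i=1}^n\epsilon_if(Z_i)\Bigr|.
\]
The letter $C$ denotes a constant that may change from line to line. It is
universal unless we say otherwise.
\end{remark}

\section{Empirical risk minimization}\label{sec:erm}

Let $\cS$ be a class of scoring functions and let $s_n$ be any minimizer of $L_n$
over $\cS$. The linear part of the Hoeffding decomposition of $L_n(r)-L(r)$, for
antisymmetric $r$, is
\[
\nu_n(r)=\frac2n\sum_{i=1}^n\bigl(g_r(X_i,Y_i)-L(r)\bigr),\qquad
g_r(x,y)=\PP\{(y-Y')r(x,X')<0\}.
\]
For comparisons we single out the \emph{noisy bipartite case}: $Y\in\{-1,1\}$,
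$\eta(1-\eta)\ge\kappa>0$, and $s(X)$ has no atoms for any $s\in\cS$.

\begin{proposition}\label{prop:dev}
Fix $s_0\in\cS$. Let $R=R_n\{u_s-u_{s_0}:s\in\cS\}$,
$\sigma=\sup_{s\in\cS}\|u_s-u_{s_0}\|$ and
$\Gamma=\sup_{s\in\cS}|(L_n-L)(s)-(L_n-L)(s_0)|$. For all $q\ge1$,
\[
\|\Gamma\|_q\le C\Bigl(R+\sigma\sqrt{\frac qn}+\frac qn\Bigr).
\]
In particular $\E\Gamma\le C(R+1/n)$. In the noisy bipartite case, conversely,
\begin{equation}\label{eq:converse}
2\kappa R\le\E\sup_{s\in\cS}|\nu_n(s)-\nu_n(s_0)|\le5\,\E\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:contr} below to the class $\{u_s\}$, with $B=1$ and
$w(z,z')=\sgn(y-y')$. By \eqref{eq:Ln} and \eqref{eq:ties}, $(L_n-L)(s)$ is, up to
a term not depending on $s$, the conditional expectation of $-\bar U_n(u_s)/2$
given the data. Jensen's inequality gives the first claim. If $|f|\le1$ and
$n\|f\|^2\ge1$, then $\sum_i\epsilon_if(Z_i)$ has second moment $n\|f\|^2$ and
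fourth moment at most $4n^2\|f\|^4$. By H\"older's inequality its first absolute
moment is at least $\sqrt n\|f\|/2$. Hence $\sigma/\sqrt n\le2R+1/n$, which gives
the second claim.

In the noisy bipartite case $g_s(x,-1)-g_s(x,1)=u_s(x)-\PP\{Y=-1\}$. Therefore
\begin{equation}\label{eq:g}
(g_s-g_{s'})(x,y)=-\tfrac y2(u_s-u_{s'})(x)+\text{a function of $x$ alone}.
\end{equation}
Draw new labels $\tilde Y_i$, conditionally independent of the $Y_i$ given the
$X_i$, and subtract the two versions of $\nu_n(s)-\nu_n(s_0)$. This shows that
\[
\E\sup_s\Bigl|\frac1n\sum_i(Y_i-\tilde Y_i)(u_s-u_{s_0})(X_i)\Bigr|
\le2\,\E\sup_s|\nu_n(s)-\nu_n(s_0)|.
\]
Given the $X_i$, the variables $Y_i-\tilde Y_i$ are independent and symmetric,
with mean absolute value at least $4\kappa$. By convexity the left side is at
least $4\kappa R$.

Finally, write $L_n-L=\nu_n+W_n$ with $W_n$ degenerate. The average, over all
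$A\subset\{1,\dots,n\}$, of the conditional expectation of $L_n-L$ given
$(X_i,Y_i)_{i\in A}$ equals $\nu_n/2+W_n/4$. Since
$\nu_n=4(\nu_n/2+W_n/4)-(L_n-L)$, Jensen's inequality gives the second
inequality in \eqref{eq:converse}.
\end{proof}

In the noisy bipartite case, then, $\E\Gamma$ is of the order of $R$ up to an
additive $1/n$, however large the class is.

\section{Fast rates}\label{sec:fast}

We first recall Theorem 5 of \cite{CLV}. Let
$d(r,r')^2=\E\bigl[\PP\{r(X,X')\ne r'(X,X')\mid X\}^2\bigr]$. The hypotheses are
that, for every rule $r$ in the class and every $\sigma>0$,
\begin{gather}
\Var\bigl((g_r-g_{r^*})(X,Y)\bigr)\le c\,\Lambda(r)^\alpha,\label{eq:V}\\
\sqrt n\,\E\sup_{r':\,d(r,r')\le\sigma}|\nu_n(r)-\nu_n(r')|\le\phi(\sigma).
\label{eq:M}
\end{gather}
Here $\alpha\in[0,1]$, $\phi$ is nondecreasing, $\phi(\sigma)/\sigma$ is
nonincreasing and $\phi(1)\ge1$. If $\rho_\phi$ solves
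$\sqrt n\rho_\phi^2=\phi(\rho_\phi^\alpha)$, the bound on the excess risk at
confidence $1-\delta$ is
\begin{equation}\label{eq:CLV}
2\inf_r\Lambda(r)+C\Bigl(\frac{\E Z_\epsilon+\E U_\epsilon\sqrt{\log\frac1\delta}
+\E M\log\frac1\delta}{n^2}+\frac{\log\frac1\delta}n
+\rho_\phi^2\log\frac1\delta\Bigr).
\end{equation}
The variable $Z_\epsilon$ is the supremum over the class of the Rademacher chaos
built on the degenerate kernels. The variables $U_\epsilon$ and $M$ are two
further suprema built on the same kernels.

We express the variance condition through the rank transforms.

\begin{assumption}\label{ass}
For some $c\ge1$ and $\alpha\in[0,1]$, and all $s,s'\in\cS$,
\[
\|u_s-u_{s'}\|^2\le c\,\max(\Lambda(s),\Lambda(s'))^\alpha .
\]
\end{assumption}

This always holds with $\alpha=0$. We shall see that it follows from \eqref{eq:V}
in the noisy bipartite case, and that it follows from the noise assumptions of
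\cite{CLV} with a better exponent than the one found there. Given a reference
score $s_0\in\cS$, define
\[
\omega(t)=R_n\{u_s-u_{s_0}:s\in\cS,\ \Lambda(s)\le t\},\qquad t\ge\Lambda(s_0).
\]
The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $\cS$ be any class of scoring functions satisfying Assumption \ref{ass}. Fix
$s_0\in\cS$ and let $\rho>0$ be such that $\omega(t)\le\rho\sqrt t$ for all
$t\ge\max(\rho^2,\Lambda(s_0))$. For $\delta\in(0,1)$ put
\[
\gamma_n=\rho^2+\Bigl(\frac{c\log(e/\delta)}n\Bigr)^{1/(2-\alpha)}.
\]
Then, with probability at least $1-\delta$,
\[
L(s_n)\le L(s_0)+C\Bigl(\sqrt{\Lambda(s_0)\gamma_n}+\gamma_n\Bigr),
\]
where $C$ is universal. In particular
$\Lambda(s_n)\le\frac32\Lambda(s_0)+C\gamma_n$.
\end{theorem}

\begin{proof}
Given Proposition \ref{prop:dev}, this is the usual peeling argument, see
Koltchinskii \cite{Kol}. Let $x=\log(e/\delta)$. We may assume $\gamma_n<1$, so
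that $x/n\le\gamma_n$. For $k\ge0$ let $t_k=2^k\max(\Lambda(s_0),\gamma_n)$, and
apply Proposition \ref{prop:dev} to $\{s\in\cS:\Lambda(s)\le t_k\}$ with
$q=x+k\le(k+1)x$. For this class
\[
R\le\sqrt{t_k\gamma_n},\qquad
\frac{\sigma^2x}n\le\frac{ct_k^\alpha x}n\le t_k^\alpha\gamma_n^{2-\alpha}
\le t_k\gamma_n .
\]
By Markov's inequality, $\Gamma\le e\|\Gamma\|_q$ with probability at least
$1-e^{-q}$, and $\sum_ke^{-x-k}\le\delta$. Hence, with probability at least
$1-\delta$, for all $k$ and all $s\in\cS$ with $\Lambda(s)\le t_k$,
\[
|(L_n-L)(s)-(L_n-L)(s_0)|\le C_1(k+1)\sqrt{t_k\gamma_n},
\]
with $C_1$ universal. Let $k$ be the smallest index with $\Lambda(s_n)\le t_k$.
Since $L_n(s_n)\le L_n(s_0)$,
\[
L(s_n)-L(s_0)\le C_1(k+1)\sqrt{t_k\gamma_n}.
\]
If $k\ge2$, the left side exceeds $t_{k-1}-t_0\ge t_k/4$, which forces
$2^{k/2}\le4C_1(k+1)$. So $k$ is bounded by a universal constant.
\end{proof}

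In the noisy bipartite case Theorem \ref{thm:main} may be compared with
\eqref{eq:CLV} under identical hypotheses.

\begin{corollary}\label{cor:literal}
In the noisy bipartite case, suppose that $\cS$ satisfies \eqref{eq:V} and
\eqref{eq:M}. Then, with probability at least $1-\delta$,
\[
\Lambda(s_n)\le2\inf_{s\in\cS}\Lambda(s)
+C\Bigl(\rho_\phi^2+\Bigl(\frac{\log(e/\delta)}n\Bigr)^{1/(2-\alpha)}\Bigr),
\]
where $C$ depends only on $c$ and $\kappa$.
\end{corollary}

The condition $\phi(1)\ge1$ implies $\rho_\phi^2\ge n^{-1/(2-\alpha)}$. So the
last term is at most $\rho_\phi^2\log(e/\delta)$, and the three chaos terms of
\eqref{eq:CLV} have simply been deleted. The proof uses \eqref{eq:M} only at one
near-optimal score.

\begin{proof}
Conditioning on $X$ in \eqref{eq:g} and using \eqref{eq:V}, we get
\[
\kappa\|u_s-u_{s'}\|^2\le\Var(g_s-g_{s'})\le4c\max(\Lambda(s),\Lambda(s'))^\alpha.
\]
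Thus Assumption \ref{ass} holds with the constant $c'=\max(1,4c/\kappa)$.

Next we prove $d(s,s')\le12\|u_s-u_{s'}\|$, an $L_2$ analogue of an inequality of
Diaconis and Graham \cite{DG}. Put $u=u_s$ and $f=|u_s-u_{s'}|$, and let $I(x)$ be
the interval with centre $u(x)$ and length $4f(x)$. Almost surely, if $s$ and $s'$
order $X,X'$ differently, then $|u(X)-u(X')|\le f(X)+f(X')$, so
$u(X')\in I(X)$ or $u(X)\in I(X')$. Given $X$, the first event has probability at
most $4f(X)$. The second has probability $H(u(X))$, where
$H(t)=\PP\{t\in I(X')\}$. By symmetry,
\begin{align*}
\int_0^1H^2\le\E|I(X)\cap I(X')|
&\le2\,\E\bigl[|I(X)\cap I(X')|\,\I\{f(X')\le f(X)\}\bigr]\\
&\le2\,\E\bigl[4f(X)\,\I\{|u(X)-u(X')|\le4f(X)\}\bigr]\le64\|f\|^2.
\end{align*}
This proves the claim. With \eqref{eq:converse} and \eqref{eq:M} it gives, for
every $s_0\in\cS$,
\begin{equation}\label{eq:compare}
R_n\{u_s-u_{s_0}:\|u_s-u_{s_0}\|\le\sigma\}\le\frac{\phi(12\sigma)}{2\kappa\sqrt n}.
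\end{equation}
For $t\ge\max(\rho_\phi^2,\Lambda(s_0))$, as $\phi(\sigma)/\sigma$ is
nonincreasing,
\[
\omega(t)\le\frac{\phi(12\sqrt{c'}\,t^{\alpha/2})}{2\kappa\sqrt n}
\le\frac{6\sqrt{c'}}\kappa\,\rho_\phi\sqrt t .
\]
Apply Theorem \ref{thm:main} with $\rho=6\sqrt{c'}\rho_\phi/\kappa$ and
$\Lambda(s_0)\le\inf_{\cS}\Lambda+\rho_\phi^2$.
\end{proof}

\begin{remark}{\sc (intransitive rules.)}
Corollary \ref{cor:literal} is false for general ranking rules. Let $X=(A,T)$ be
uniform on $\{1,\dots,n^2\}\times[0,1]$ and $\eta=1/4+T/2$. Let $\xi=1$ on
$[1/4,3/4]$ and $\xi=-1$ elsewhere. For an antisymmetric matrix $\theta$ with
off-diagonal entries $\pm1$, define
$r_\theta((a,t),(a',t'))=\theta_{aa'}\xi(t)\xi(t')$ if $a\ne a'$, and let
$r_\theta$ agree with $r^*$ if $a=a'$. Since $\E\xi(T)=\E T\xi(T)=0$, the function
$g_{r_\theta}$ does not depend on $\theta$, and
$d(r_\theta,r^*)\ge\Lambda(r_\theta)=(1-n^{-2})/12\ge1/16$. The class formed by
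$r^*$ and the $r_\theta$ therefore satisfies \eqref{eq:V} and \eqref{eq:M} with
$\alpha=1$, $c=16$ and $\phi(\sigma)=C\sigma$, so $\rho_\phi^2=O(1/n)$. But with
probability at least $1/2$ the $A_i$ are distinct, and then some $r_\theta$ has
zero empirical risk.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Low noise and {\sc vc} classes}

\noindent{\bf Noise assumption.} For some $c_0>0$ and $\beta\in(0,1]$,
\begin{equation}\label{eq:NA}
\PP\{|\mu(x,X')|\le t\}\le c_0t^\beta\qquad\text{for all $x\in\X$ and $t>0$}.
\end{equation}
In the bipartite problem, Markov's inequality shows that \eqref{eq:NA} is implied
by the condition $\sup_x\E|\eta(x)-\eta(X')|^{-\beta}\le c_0$ of \cite{CLV}. It is
likewise implied, with another constant, by their condition for the Gaussian
regression model, where $\mu$ is an explicit function of the standardized
difference of the means. It holds with $\beta=1$ if $\eta(X)$ has a bounded
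density. Conditions of the form \eqref{eq:NA} were used by Cl\'emen\c{c}on and
Robbiano \cite{CR} and Robbiano \cite{Rob} to study plug-in and aggregated rules
under smoothness assumptions. In \cite{CLV} the variance exponent is
$\alpha=\beta$. The next result gives a larger one when $\beta<1$.

\begin{proposition}\label{prop:noise}
Under \eqref{eq:NA}, every class $\cS$ satisfies Assumption \ref{ass} with
$\alpha=2\beta/(1+\beta)$ and a constant $c$ depending only on $c_0$ and $\beta$.
\end{proposition}

\begin{proof}
Let $a_s(x)=\PP\{\chi_s(x,X')\ne\sgn\mu(x,X')\}$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:margin}
2\Lambda(s)\ge\E\bigl[(|\mu|\,\I\{\chi_s\ne\sgn\mu\})(X,X')\bigr].
\end{equation}
Given $X$, use \eqref{eq:NA} with $t=(a_s(X)/(2c_0))^{1/\beta}$. It shows that
$\chi_s\ne\sgn\mu$ and $|\mu|>t$ with conditional probability at least $a_s(X)/2$.
Hence $\E a_s(X)^{1+1/\beta}\le4(2c_0)^{1/\beta}\Lambda(s)$. As $1+1/\beta\ge2$,
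Jensen's inequality gives
$\|a_s\|^2\le(4(2c_0)^{1/\beta}\Lambda(s))^{2\beta/(1+\beta)}$. By \eqref{eq:dis},
$|u_s-u_{s'}|\le a_s+a_{s'}$.
\end{proof}

\begin{corollary}\label{cor:vc}
Assume \eqref{eq:NA}, and let the sets $\{(x,x'):s(x)\ge s(x')\}$, $s\in\cS$, have
{\sc vc} dimension at most $V$, where $1\le V\le n$. If $\beta<1$, then with
probability at least $1-\delta$,
\[
\Lambda(s_n)\le2\inf_{s\in\cS}\Lambda(s)
+C\Bigl(\frac{V+\log(e/\delta)}n\Bigr)^{(1+\beta)/2},
\]
where $C$ depends only on $c_0$ and $\beta$. For $\beta=1$ the same holds with $V$
replaced by $V\log(en/V)$.
\end{corollary}

The corresponding rate in \cite{CLV} is $(V\log(n/\delta)/n)^{1/(2-\beta)}$. For
$\beta=1/2$, for instance, the exponent goes up from $2/3$ to $3/4$ and the
logarithm disappears. When $\eta(X)$ has a bounded density, their Corollary 8
gives at best the order $\log^2n/n$, against $\log n/n$ here.

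\begin{proof}
Constants may depend on $c_0$ and $\beta$. Take $s_0$ with
$\Lambda(s_0)\le\inf_{\cS}\Lambda+1/n$. Since $\Lambda\le1$ and $\omega\le1$, it is
enough to bound $\omega(t)$ for $t\le1$. Let $E\subset\X^2$ satisfy
$\PP\{(x,X')\in E\}\le F$ for all $x$. Define $u_s^E$ like $u_s$, with both events
intersected with $\{(x,X')\in E\}$, and put $f_s^E=u_s^E-u_{s_0}^E$. Then
\[
|f_s^E-f_{s'}^E|(x,\zeta)\le
\PP\{(x,X')\in E,\ \chi_s(x,X')\ne\chi_{s'}(x,X')\}\le F .
\]
For any probability measure $Q$, the squared $L_2(Q)$ distance between $f_s^E$ and
$f_{s'}^E$ is thus at most $F\,\lambda\{r_s\ne r_{s'}\}$. Here $\lambda$ is the
restriction to $E$ of the product of the $x$-marginal of $Q$ and the law of $X'$,
plus its image under $(x,x')\mapsto(x',x)$. Its mass is at most $2F$. By (F6),
any family of functions $f_s^E$ with norms at most $\sigma\le F$ has Rademacher
average at most
\begin{equation}\label{eq:vcbound}
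C\Bigl(\sigma\sqrt{\frac{V\log(eF/\sigma)}n}+\frac{FV\log(eF/\sigma)}n\Bigr).
\end{equation}
If $\beta=1$, take $E=\X^2$, $F=1$ and $\sigma=\min(1,\sqrt{ct})$. This shows that
$\rho^2=CV\log(en/V)/n$ is admissible in Theorem \ref{thm:main}.

If $\beta<1$, we split the pairs by their margin, so as to use small envelopes in
the spirit of Gin\'e and Koltchinskii \cite{GK}. Let $h=t^{1/(1+\beta)}$,
$E_0=\{|\mu|\le h\}$, and $E_k=\{2^{k-1}h<|\mu|\le2^kh\}$ for
$1\le k\le\lceil\log_2(1/h)\rceil$. Then $u_s-u_{s_0}=\sum_kf_s^{E_k}$. For $E_k$
we may take $F_k=c_1(2^kh)^\beta$, with $c_1=\max(c_0,8)$. If
$\Lambda(s),\Lambda(s_0)\le t$ and $k\ge1$, then by \eqref{eq:margin}
\[
\E|f_s^{E_k}|\le\frac{4t}{2^{k-1}h}\le c_12^{-k}h^\beta,
\]
and the last bound also holds for $k=0$. So we may take
$\sigma_k=c_1h^\beta2^{-k(1-\beta)/2}$, and $1\le F_k/\sigma_k\le2^k$. Summing
\eqref{eq:vcbound} over $k$ yields
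\[
\omega(t)\le C\Bigl(h^\beta\sqrt{\frac Vn}+\frac Vn\log\frac eh\Bigr).
\]
For $t\ge(V/n)^{(1+\beta)/2}$ we have $h\ge\sqrt{V/n}$, and the right side is at
most $C(V/n)^{(1+\beta)/4}\sqrt t$. So $\rho^2=C(V/n)^{(1+\beta)/2}$ is admissible.
In both cases we conclude by Theorem \ref{thm:main} and Proposition
\ref{prop:noise}, since $1/(2-\alpha)=(1+\beta)/2$.
\end{proof}

\subsection{Linear scores in high dimension}

Let $X$ be standard Gaussian in $\R^p$ and $s_\theta(x)=\ip\theta x$. Suppose that
$\Lambda(s_{\theta^*})=0$ for a unit vector $\theta^*$ with at most $k$ nonzero
coordinates. Let $\Theta$ be a countable set with
\[
\theta^*\in\Theta\subset\{\theta:|\theta|_2=1,\ |\theta|_1\le|\theta^*|_1\}.
\]
The empirical minimizer $\theta_n$ over $\Theta$ is the maximum rank correlation
estimator under an $\ell_1$ constraint. Earlier high-dimensional results on rank
correlation use the {\sc vc} dimension of the model \cite{FHLZ}, an $\ell_0$
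constraint \cite{ST}, or a smoothed criterion \cite{HJJW}.

\begin{corollary}\label{cor:lin}
If \eqref{eq:NA} holds with $\beta=1$, then with probability at least $1-\delta$,
\[
\Lambda(s_{\theta_n})+|\theta_n-\theta^*|_2^2\le
C\,\frac{k\log(2p)+\log(e/\delta)}n,
\]
where $C$ depends only on $c_0$.
\end{corollary}

\begin{proof}
The rank transform of $s_\theta$ is $u_\theta=\Phi(\ip\theta\cdot)$, with $\Phi$ the
normal distribution function. Since $\E[u_\theta(X)X]=\theta/(2\sqrt\pi)$, Bessel's
inequality and the bound $\Phi'\le1/\sqrt{2\pi}$ give
\begin{equation}\label{eq:gauss}
\frac{|\theta-\theta'|_2}{2\sqrt\pi}\le\|u_\theta-u_{\theta'}\|
\le\frac{|\theta-\theta'|_2}{\sqrt{2\pi}}.
\end{equation}
By Proposition \ref{prop:noise}, $|\theta-\theta^*|_2^2\le C\Lambda(s_\theta)$. The
constraint $|\theta|_1\le|\theta^*|_1$ implies that $\theta-\theta^*$ carries at
least half of its $\ell_1$ norm on the support of $\theta^*$, so
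$|\theta-\theta^*|_1\le2\sqrt k\,|\theta-\theta^*|_2$. With $s_0=s_{\theta^*}$, (F4)
gives
\[
\omega(t)\le C\sqrt{kt}\;\E\max_{j\le p}\Bigl|\frac1n\sum_i\epsilon_iX_i^{(j)}\Bigr|
\le C\sqrt{\frac{kt\log(2p)}n}.
\]
Now apply Theorem \ref{thm:main} with $\alpha=1$.
\end{proof}

\begin{remark}{\sc (a polynomial gap.)}
In this example the bound \eqref{eq:CLV} can be no better than $n^{-1/2}$, because
it is not local. Take $\eta=1/4+u_{\theta^*}/2$, $|\theta^*|_1\ge2$ and $p>n$. Let
$\Theta$ contain the first basis vector $e_1$ and the vectors
$\theta_\xi=\sqrt{1-1/n}\,e_1+n^{-1}\sum_{j\le n}\xi_je_{j+1}$, $\xi\in\{-1,1\}^n$.
Then $|\theta_\xi-e_1|_2^2\le2/n$. By Taylor's formula,
\[
R_n\{u_{\theta_\xi}-u_{e_1}\}\ge
\E\Bigl|\frac1n\sum_i\epsilon_i\Phi'(X_i^{(1)})X_i^{(2)}\Bigr|-\frac Cn
\ge\frac1{C\sqrt n}-\frac Cn .
\]
For the remainder we used that the squared operator norm of an $n\times(n+1)$
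Gaussian matrix has mean at most $Cn$. By \eqref{eq:compare} and \eqref{eq:gauss},
any $\phi$ in \eqref{eq:M} has $\phi(n^{-1/2})\ge1/C$ for large $n$. Since
$\rho_\phi^\alpha\ge n^{-1/2}$, it follows that $\rho_\phi^2\ge1/(C\sqrt n)$. For
$k=4$ and $p=2n$, Corollary \ref{cor:lin} gives the order $\log n/n$.
\end{remark}

\subsection{Lower bounds}

Let $W$ be a random variable and let $v_1,\dots,v_M$ be functions with values in
$(0,1)$ such that each $v_j(W)$ is uniform and $\tau\le\|v_i-v_j\|\le\sigma$ for
$i\ne j$. Let $A$ be uniform on $\{0,\dots,m-1\}$ and independent of $W$. For
$0<h\le1/(2m)$, consider the bipartite models $P_j$ with $X=(A,W)$ and
\[
\eta_j(X)=\frac14+\frac A{2m}+hv_j(W).
\]
Write $\Lambda_j$ for the excess risk under $P_j$.

\begin{proposition}\label{prop:lower}
If $\log M\ge\max(\log8,16nh^2\sigma^2)$, then for every data-dependent scoring
function $\hat s$ there is a $j$ such that
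$P_j\{\Lambda_j(\hat s)\ge h\tau^2/(4m)\}\ge1/3$.
\end{proposition}

\begin{proof}
If $s$ is a function of $W$ and $v=v_j$, then by antisymmetry
\[
\tfrac12\E\bigl[|v(W)-v(W')|-(v(W)-v(W'))\chi_s(W,W')\bigr]
=2\E[v(v-u_s)]=\|v-u_s\|^2,
\]
because $v$ and $u_s$ have the same second moment. For a function $s$ of $(A,W)$,
keep in \eqref{eq:Lambda} only the pairs with $A=A'$. This gives
$\Lambda_j(s)\ge hm^{-2}\sum_a\|v_j-u_{s(a,\cdot)}\|^2$, and so
$\Lambda_i(s)+\Lambda_j(s)\ge h\tau^2/(2m)$ for $i\ne j$. Thus
$\Lambda_j(s)<h\tau^2/(4m)$ for at most one $j$. Since $\eta_j\in[1/4,3/4]$, the
Kullback--Leibler divergence between the laws of the sample under $P_i$ and $P_j$
is at most $\frac{16}3nh^2\sigma^2\le\frac13\log M$. By Fano's inequality, any test
errs with average probability at least $1-\frac13-\log2/\log M\ge\frac13$.
\end{proof}

For $m=1$ and $h=1/2$ we have $\Lambda_j(s)=\frac12\|v_j-u_s\|^2$, so Assumption
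\ref{ass} holds with $\alpha=1$. Taking $\tau$ of the order of $\sigma$, no method
beats the order $\sigma^2$ as long as $\sigma\sqrt{\log M/n}\ge2\sigma^2$ and
$M\ge8$. This is the fixed point condition of Theorem \ref{thm:main}, with the
Rademacher average replaced by the Sudakov-type quantity $\sigma\sqrt{\log M/n}$.

The proposition also shows that Corollary \ref{cor:vc} is optimal. Let
$2\le V\le n$, let $W$ be standard Gaussian in $\R^V$, and put
$v_j=\Phi(\ip{\theta_j}\cdot)$, where the $\theta_j$ form a $1/2$-separated set of
unit vectors of maximal size. Then $M\ge8$, and $M\ge e^{V/3}$ because the cap
$\{\theta:\ip\theta{\theta_j}\ge7/8\}$ has normalized measure at most
$e^{-V(7/8)^2/2}$. By \eqref{eq:gauss} we may take $\tau=1/(4\sqrt\pi)$ and
$\sigma=1$. Choose $h=\frac17\sqrt{V/n}$ and $m=\lceil h^{-\beta}/4\rceil$, so that
$m\le\min(1/(2h),2h^{-\beta})$. An interval of length $2t$ meets the ranges of
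$\eta_j$ for at most $4tm+2$ values of $A$. Hence, for $t\le1$,
\[
\PP\{|\eta_j(x)-\eta_j(X')|\le t\}\le\frac{4tm+2}m\min\Bigl(1,\frac{2t}h\Bigr)
\le4t+\frac{4t^\beta}{mh^\beta}\le20t^\beta .
\]
So \eqref{eq:NA} holds with $c_0=20$. The rules of the class
$\{\eta_1,\dots,\eta_M\}$ agree on pairs with $A\ne A'$ and are homogeneous
halfspaces in $W-W'$ otherwise, so the {\sc vc} dimension is at most $V$. The lower
bound $h\tau^2/(4m)$ is at least $(V/n)^{(1+\beta)/2}/C$. It matches Corollary
\ref{cor:vc} for $\beta<1$, and matches it up to the logarithm for $\beta=1$.

\section{A moment inequality for rank $U$-processes}\label{sec:moment}

In this section $Z,Z_1,Z_2,\dots$ are i.i.d.\ in an arbitrary measurable space.

\begin{theorem}\label{thm:contr}
Let $w$ be a measurable kernel with $|w|\le1$. Let $\cU$ be a class of functions
with values in $[0,1]$ such that $u(Z)$ has a density bounded by $B$ for every
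$u\in\cU$. Define
\[
U_n(u)=\frac1{n(n-1)}\sum_{i\ne j}w(Z_i,Z_j)\sgn(u(Z_i)-u(Z_j))
\]
and $\bar U_n=U_n-\E U_n$. Fix $u_0\in\cU$ and let $\sigma=\sup_u\|u-u_0\|$. Then,
for all $n\ge2$ and $q\ge1$,
\[
\Bigl\|\sup_{u\in\cU}|\bar U_n(u)-\bar U_n(u_0)|\Bigr\|_q
\le CB\Bigl(R_n(\cU-u_0)+\sigma\sqrt{\frac qn}+\frac qn\Bigr).
\]
\end{theorem}

By monotone convergence we may assume that $\cU$ is finite. Note that $B\ge1$. The
proof has four steps.

\medskip\noindent{\bf First step: adaptive smoothing of the sign}\medskip

This step is deterministic. Let $\cL$ be the set of integrable $1$-Lipschitz
functions $\varphi:\R\to[0,1]$. For $v\in\R^N$ and $K>0$, we measure the crowding
of the coordinates of $v$ beyond density $K$ by
\[
D_K(v)=\sup_{\varphi\in\cL}\Bigl(\sum_{k=1}^N\varphi(v_k)-K\int_\R\varphi\Bigr).
\]
Clearly $D_K\ge0$ and $|D_K(v)-D_K(v')|\le|v-v'|_1$. Also, $D_K$ does not decrease
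when further coordinates are appended to $v$.

Fix $0<a\le1/N$, and let $v_{(1)}\le\dots\le v_{(N)}$ be the ordered coordinates.
For a nonempty interval of integers $J\subset\{1,\dots,N\}$ and $x\in\R$, put
\begin{gather*}
A_J(x)=\frac1{|J|}\sum_{j\in J}|x-v_{(j)}|,\qquad
G_J=\frac1{|J|}\sum_{j\in J}A_J(v_{(j)}),\\
f_J(x)=a|J|-\max(A_J(x),2G_J).
\end{gather*}
The smoothing scale at $x$ is $\psi_v(x)=\max(0,\max_Jf_J(x))$. Write
$\psi_k=\psi_v(v_k)$, $\Psi(v)=\sum_k\psi_k$, and
$n_v(x,y)=\#\{k:|v_k-x|\le y\}$. Given numbers $|w_{kl}|\le1$, define two maps from
$\R^N$ to $\R^N$ by
\[
S_k(v)=\sum_lw_{kl}\sgn(v_k-v_l),\qquad
\tilde S_k(v)=\sum_lw_{kl}\clip\Bigl(\frac{v_k-v_l}{\psi_k}\Bigr),
\]
where $\clip(x)=\max(-1,\min(1,x))$.

\begin{lemma}\label{lem:scale}
For all $v,t\in\R^N$:
\begin{enumerate}
\item[(i)] $\psi_v\in\cL$, $\psi_k\ge a$, and $n_v(x,y)\le(\psi_v(x)+4y)/a$ for all
$x\in\R$, $y\ge0$;
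\item[(ii)] $\int\psi_v\le8a\Psi(v)$;
\item[(iii)] $4D_{8/a}(v)\le\Psi(v)\le2D_{1/(16a)}(v)$;
\item[(iv)] for the Euclidean norm, $v\mapsto(\psi_k)_{k\le N}$ is $C$-Lipschitz and
$\tilde S$ is $(C/a)$-Lipschitz;
\item[(v)] $|S(t)-\tilde S(v)|_1\le(C/a)\bigl(\Psi(v)+|t-v|_1\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $f_J$ is $1$-Lipschitz, is at most $aN\le1$, and tends to $-\infty$ at
$\pm\infty$. Singletons $J$ give $\psi_k\ge a$. If
$J=\{j:|v_{(j)}-x|\le y\}$ is nonempty, then $A_J(x)\le y$ and $G_J\le2y$, so
$\psi_v(x)\ge a|J|-4y$.

(ii) Fix $\lambda>0$. As $f_J$ is concave, $I_J=\{f_J>\lambda\}$ is an interval.
Its length is at most $2a|J|$, since $A_J(x)$ is at least the distance from $x$ to
the mean of the $v_{(j)}$, $j\in J$. By Markov's inequality, $A_J(v_{(j)})\le2G_J$
for at least half of the $j\in J$, and $f_J$ is maximal at each of these points.
So a nonempty $I_J$ contains at least $|J|/2$ coordinates, and in every case
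$|I_J|\le4a\,\#\{k:v_k\in I_J\}$. The union of the $I_J$ is $\{\psi_v>\lambda\}$. A
minimal subfamily with the same union covers no point more than twice. Therefore
$|\{\psi_v>\lambda\}|\le8a\,\#\{k:\psi_k>\lambda\}$. Integrate over $\lambda$.

(iii) For the second inequality, take $\varphi=\psi_v$ in the definition of
$D_{1/(16a)}$ and use (ii). For the first, note that every $\varphi\in\cL$ satisfies
\[
\varphi(v_k)\le\frac{\psi_k}4+\frac1{\psi_k}\int_{|x-v_k|\le\psi_k/2}\varphi(x)\,dx .
\]
If $|x-v_k|\le\psi_k/2$, then $\psi_k/2\le\psi_v(x)\le3\psi_k/2$. For a given $x$,
by (i), this happens for at most $n_v(x,\psi_v(x))\le5\psi_v(x)/a$ indices $k$, and
each of them has $1/\psi_k\le3/(2\psi_v(x))$. Summing over $k$ gives
$\sum_k\varphi(v_k)\le\Psi(v)/4+(8/a)\int\varphi$.

(iv) Sorting is Lipschitz and $\psi_k\ge a$, so both maps are locally Lipschitz. It
suffices to bound their derivatives at points of differentiability with distinct
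coordinates, as these form a set of full measure. Relabel so that
$v_1<\dots<v_N$. Fix a direction $h\in\R^N$, denote the derivative along $h$ by
$\partial$, and let $h^*$ be the maximal function of (F5). For some $J$ with
$f_J(v_k)=\psi_k$,
\[
|\partial\psi_k|\le|h_k|+\frac4{|J|}\sum_{j\in J}|h_j| .
\]
This $J$ satisfies $\psi_k\le a|J|$ and $A_J(v_k)<a|J|$. Hence it meets the interval
of indices $\{l:|v_l-v_k|\le a|J|\}$, which contains $k$ and, by (i), has at most
$5|J|$ elements. So $J\cup\{k\}$ lies in an interval of at most $6|J|$ indices, and
$|\partial\psi_k|\le25h_k^*$.

Only the indices in $I=\{l:|v_l-v_k|\le\psi_k\}$ contribute to $\partial\tilde S_k$.
They form an interval containing $k$, with $|I|\le5\psi_k/a$. Thus
\[
|\partial\tilde S_k|\le\sum_{l\in I}\frac{|h_k|+|h_l|+|\partial\psi_k|}{\psi_k}
\le\frac{135}a\,h_k^* .
\]
Both claims now follow from $|h^*|_2\le C|h|_2$.

(v) Let $h=t-v$. If $|v_k-v_l|>\max(\psi_k,2|h_k|,2|h_l|)$, then
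$\clip((v_k-v_l)/\psi_k)=\sgn(t_k-t_l)$. By (i), the number of remaining pairs
$(k,l)$ is at most
\[
\sum_kn_v(v_k,\psi_k)+2\sum_kn_v(v_k,2|h_k|)\le\frac{7\Psi(v)+16|h|_1}a,
\]
and each contributes at most $2$.
\end{proof}

\noindent{\bf Second step: Lipschitz images of a Bernoulli process}\medskip

For a finite set $T\subset[0,1]^N$ and $t^0\in T$, put
\[
b=\E_\epsilon\max_{t\in T}|\ip\epsilon{t-t^0}|,\qquad
\Delta=\max_{t\in T}|t-t^0|_2 .
\]
By Khinchin's inequality, $\Delta\le Cb$.

\begin{lemma}\label{lem:BL}
There is a map $t\mapsto\bar t$ from $T$ to $[0,1]^N$ such that
$|t-\bar t|_1\le Cb$ and, for every $L$-Lipschitz map $F:\R^N\to\R^m$ and every
$q\ge1$,
\[
\Bigl\|\max_{t\in T}|\ip\epsilon{F(\bar t)-F(\bar t^{\,0})}|\Bigr\|_q
\le CL(b+\sqrt q\,\Delta+q).
\]
\end{lemma}

\begin{proof}
Decompose each $t\in T$ as $t^1+t^2$ according to (F1), and let $\bar t$ be the
coordinatewise projection of $t^2$ onto $[0,1]^N$. Then
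$|t-\bar t|_1\le|t^1|_1\le Cb$. The projection is $1$-Lipschitz, so by (F2) the
Gaussian width of $\{F(\bar t):t\in T\}$ is at most $CLb$. The coordinates of
$t-\bar t$ lie in $[-1,1]$, so $|t-\bar t|_2^2\le Cb$. It follows that
$\sqrt q\,|\bar t-\bar t^{\,0}|_2\le\sqrt q\,\Delta+C(b+q)$. Now use the moment bound
in (F2).
\end{proof}

\noindent{\bf Third step: a uniform bound on crowding}\medskip

For a single $u$ the values $u(Z_k)$ are well spread. The next lemma shows that a
data-dependent choice of $u$ can crowd them only as much as the Rademacher average
allows. Write $t(u)=(u(Z_1),\dots,u(Z_N))$.

\begin{lemma}\label{lem:crowd}
There is a universal $C_0\ge1$ such that, with $K=C_0BN$ and for all $q\ge1$,
\[
\Bigl\|\max_{u\in\cU}D_K(t(u))\Bigr\|_q\le C\bigl(NR_N(\cU-u_0)+q\bigr).
\]
\end{lemma}

\begin{proof}
\emph{A single function.} Let $v=t(u)$, $a=1/(100BN)$ and $K_0=800BN=8/a$. Suppose
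$\psi_1=f_J(v_1)$ with $|J|=m\ge2$. Then $\psi_1\le am$ and $A_J(v_1)<am$. By
Markov's inequality, at least $j=\lfloor m/2\rfloor$ coordinates other than $v_1$
lie within $2am$ of $v_1$. As $m\le3j$, this has probability at most
\[
\binom Nj(4Bam)^j\le(12e/100)^j\le3^{-j}.
\]
Hence $\E\psi_1\le a\bigl(1+\sum_{m\ge2}m3^{-\lfloor m/2\rfloor}\bigr)\le Ca$. By
exchangeability and Lemma \ref{lem:scale}(iii),
\begin{equation}\label{eq:single}
\E D_{K_0}(t(u))\le C\qquad\text{for every }u\in\cU .
\end{equation}

\emph{The expected maximum.} Now take $a=1/(32K_0)$ and $K_1=8/a=256K_0$, and work
in dimension $2N$. Fix $Z_1,\dots,Z_{2N}$ and let
$T=\{(u(Z_k))_{k\le2N}:u\in\cU\}$, with $t^0$ corresponding to $u_0$. For
$t\in\R^{2N}$ and $\epsilon\in\{-1,1\}^N$, let $t^\epsilon\in\R^N$ have $k$th
coordinate $t_k$ if $\epsilon_k=1$ and $t_{N+k}$ otherwise.

For $t\in T$ let $v=\bar t$ be given by Lemma \ref{lem:BL}. It does not depend on
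$\epsilon$. Let $\Psi^+$ and $\Psi^-$ be the sums of $\psi_v$ over the coordinates
of $v^\epsilon$ and $v^{-\epsilon}$, so that $\Psi(v)=\Psi^++\Psi^-$. By the
definition of $D_{K_0}$ and Lemma \ref{lem:scale}(ii),
\[
\Psi^-\le D_{K_0}(v^{-\epsilon})+K_0\int\psi_v
\le D_{K_0}(t^{-\epsilon})+|t-v|_1+\tfrac14\Psi(v).
\]
Inserting this in $\Psi(v)=(\Psi^+-\Psi^-)+2\Psi^-$ and rearranging, we get
\[
\tfrac14\Psi(v)\le\tfrac12(\Psi^+-\Psi^-)+D_{K_0}(t^{-\epsilon})+|t-v|_1 .
\]
On the other hand, by Lemma \ref{lem:scale}(iii),
$D_{K_1}(t^\epsilon)\le D_{K_1}(v)+|t-v|_1\le\frac14\Psi(v)+|t-v|_1$. Therefore
\[
D_{K_1}(t^\epsilon)-D_{K_0}(t^{-\epsilon})\le\tfrac12\ip\epsilon{F(\bar t)}+Cb,
\qquad F(v)=(\psi_k-\psi_{N+k})_{k\le N}.
\]
The map $F$ is $C$-Lipschitz by Lemma \ref{lem:scale}(iv), and
$\ip\epsilon{F(\bar t^{\,0})}$ has mean zero. Lemma \ref{lem:BL} with $q=1$ gives
\[
\E_\epsilon\max_{t\in T}\bigl(D_{K_1}(t^\epsilon)-D_{K_0}(t^{-\epsilon})\bigr)
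\le C(b+1).
\]
This inequality no longer involves the map $t\mapsto\bar t$, so we may integrate it
over $Z_1,\dots,Z_{2N}$. We have $\E b\le2NR_N(\cU-u_0)$, and the two halves
selected by $\epsilon$ and $-\epsilon$ are independent samples of size $N$. Moving
the expectation over the second half inside the maximum and using
\eqref{eq:single}, we obtain
\[
\bar D:=\E\max_uD_{K_1}(t(u))\le C\bigl(NR_N(\cU-u_0)+1\bigr).
\]

\emph{Higher moments.} We use a rescaling argument familiar from local Rademacher
analysis \cite{BBM}. Let $x>0$, $\lambda=\bar D+x$, and
\[
H=\sup\Bigl\{\sum_{k\le N}\varphi(u(Z_k)):u\in\cU,\ \varphi\in\cL,\
K_1\int\varphi\le\lambda\Bigr\}.
\]
The supremum may be restricted to a countable set, by separability of $C[0,1]$. We
have $\E H\le\bar D+\lambda\le2\lambda$. By (F3), $H\le5\lambda$ with probability at
least $1-e^{-x}$. On this event, if $K_1\int\varphi>\lambda$, the bound applies to
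$\lambda\varphi/(K_1\int\varphi)\in\cL$ and gives
$\sum_k\varphi(u(Z_k))\le5K_1\int\varphi$. Hence
$\max_uD_{5K_1}(t(u))\le5(\bar D+x)$ on the same event. Integrating this tail bound
proves the lemma with $K=5K_1$.
\end{proof}

\noindent{\bf Fourth step: symmetrization and conclusion}\medskip

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Replacing $w$ by its antisymmetric part does not change $U_n$. So we may assume
that the kernel
\[
f_u(z,z')=w(z,z')\bigl(\sgn(u(z)-u(z'))-\sgn(u_0(z)-u_0(z'))\bigr)
\]
is symmetric. Let $N=2n$, $Z_i^+=Z_i$ and $Z_i^-=Z_{n+i}$. By Jensen's inequality
and exchangeability, the norm to be bounded is at most
$\|\max_u|\Sigma(u)|\|_q/(n(n-1))$, where
\[
\Sigma(u)=\sum_{i\ne j}\bigl(f_u(Z_i^{\epsilon_i},Z_j^{\epsilon_j})
-f_u(Z_i^{-\epsilon_i},Z_j^{-\epsilon_j})\bigr).
\]
Each summand is an odd function of $(\epsilon_i,\epsilon_j)$ and hence is linear in
it, so no chaos appears. A related representation for general statistics is used
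in \cite{MP}. Explicitly, the summand equals
\[
\frac{\epsilon_i+\epsilon_j}2\bigl(f_u(Z_i^+,Z_j^+)-f_u(Z_i^-,Z_j^-)\bigr)
+\frac{\epsilon_i-\epsilon_j}2\bigl(f_u(Z_i^+,Z_j^-)-f_u(Z_i^-,Z_j^+)\bigr).
\]
For $k,l\le N$ put $w_{kl}=w(Z_k,Z_l)$ if $k\not\equiv l\pmod n$, and $w_{kl}=0$
otherwise. Let $\Pi y=(y_i-y_{n+i})_{i\le n}$ for $y\in\R^N$. Collecting the
coefficient of each $\epsilon_i$, and using the symmetry of $f_u$, we find
\[
\Sigma(u)=\ip\epsilon{\Pi S(t(u))-\Pi S(t(u_0))}.
\]

Condition on $Z_1,\dots,Z_N$, and let $T=\{t(u):u\in\cU\}$ and $t^0=t(u_0)$. Take $K$
from Lemma \ref{lem:crowd}, $a=1/(16K)$ and $D=\max_{t\in T}D_K(t)$. By Lemma
\ref{lem:scale}(iii) and (v) and Lemma \ref{lem:BL}, every $t\in T$ satisfies
\[
|S(t)-\tilde S(\bar t)|_1\le\frac Ca\bigl(D_K(\bar t)+|t-\bar t|_1\bigr)
\le\frac Ca(D+b).
\]
Since $|\ip\epsilon{\Pi y}|\le|y|_1$, replacing $S(t)$ by $\tilde S(\bar t)$ for all
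$t$ changes $\Sigma(u)$ by at most $(C/a)(D+b)$. The map $\Pi\tilde S$ is
$(C/a)$-Lipschitz by Lemma \ref{lem:scale}(iv). Lemma \ref{lem:BL} therefore gives
\begin{equation}\label{eq:cond}
\bigl(\E_\epsilon\max_u|\Sigma(u)|^q\bigr)^{1/q}
\le CBn\bigl(D+b+\sqrt q\,\Delta+q\bigr).
\end{equation}

It remains to take $L_q$ norms over the sample. Write $R=R_n(\cU-u_0)$, so that
$\E b=NR_N(\cU-u_0)\le2nR$. By Lemma \ref{lem:crowd} and (F3),
$\|D\|_q+\|b\|_q\le C(nR+q)$. By (F4), $\E\Delta^2\le N\sigma^2+C\,\E b$. By (F3)
again,
\[
\sqrt q\,\|\Delta\|_q\le\sqrt{q\|\Delta^2\|_q}
\le C\sqrt{q(n\sigma^2+nR+q)}\le C(\sigma\sqrt{nq}+nR+q).
\]
Insert these bounds in \eqref{eq:cond} and divide by $n(n-1)$.
\end{proof}

\section*{Appendix: Basic facts about suprema}

For a finite set $T\subset\R^N$, the Gaussian width is
$g(T)=\E\max_{t\in T}\ip Gt$, where $G$ is a standard Gaussian vector.

\medskip\noindent{\bf (F1) The Bernoulli theorem} \cite[Theorem 1.1]{BL}.
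If $T\subset\R^N$ is finite and $b(T)=\E\max_{t\in T}\ip\epsilon t$, then
$T\subset T_1+T_2$ for some sets with $\sup_{t\in T_1}|t|_1\le Cb(T)$ and
$g(T_2)\le Cb(T)$. Both $b(T)$ and $g(T)$ are invariant under translations.

\medskip\noindent{\bf (F2) Gaussian comparison and concentration}
\cite[Chapters 5 and 13]{BLM}. If $F$ is $L$-Lipschitz for the Euclidean norm, then
$g(F(T))\le Lg(T)$ by the Sudakov--Fernique inequality. For $t^0\in T$ and $q\ge1$,
\[
\Bigl\|\max_{t\in T}|\ip\epsilon{t-t^0}|\Bigr\|_q
\le\sqrt{\frac\pi2}\,\Bigl\|\max_{t\in T}|\ip G{t-t^0}|\Bigr\|_q
\le C\Bigl(g(T)+\sqrt q\max_{t\in T}|t-t^0|_2\Bigr).
\]

\noindent{\bf (F3) Self-bounding functions} \cite[Section 3.3 and Theorem 6.12]{BLM}.
Let $H$ be either $\sup_f\sum_kf(Z_k)$ over a class with $0\le f\le1$, or
$\E_\epsilon\sup_f|\sum_k\epsilon_kf(Z_k)|$ over a class with $|f|\le1$. Then
$\log\E e^H\le(e-1)\E H$. Consequently $\PP\{H>2\E H+x\}\le e^{-x}$ and
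$\|H\|_q\le C(\E H+q)$.

\medskip\noindent{\bf (F4) Symmetrization and contraction}
\cite[Lemma 6.3 and Theorem 4.12]{LT}. One has
$\E\sup_{f\in\cF}|n^{-1}\sum_if(Z_i)-\E f(Z)|\le2R_n(\cF)$. If the functions
$\varphi_i$ are $L$-Lipschitz and vanish at $0$, then
$\E\sup_{t\in T}|\sum_i\epsilon_i\varphi_i(t_i)|
\le2L\,\E\sup_{t\in T}|\sum_i\epsilon_it_i|$.

\medskip\noindent{\bf (F5) The Hardy--Littlewood inequality.} For $h\in\R^N$, let
$h_k^*$ be the largest value of $|I|^{-1}\sum_{l\in I}|h_l|$ over intervals of
integers $I\ni k$. Then $|h^*|_2\le C|h|_2$, with $C$ independent of $N$.

\medskip\noindent{\bf (F6) {\sc vc} classes.} Under any probability measure, a class
of sets of {\sc vc} dimension at most $V$, $V\ge1$, is covered by $(C/\tau)^V$ balls
of radius $\tau\in(0,1]$ in $L_1$, see \cite{Hau}. Suppose that $|f|\le F$ and
$\|f\|\le\sigma\le F$ for all $f\in\cF$, and that for every probability measure $Q$
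and every $\tau\in(0,1]$ the class is covered by $(A/\tau)^v$ balls of radius
$\tau F$ in $L_2(Q)$, where $A\ge3\sqrt e$ and $v\ge1$. Then, by
\cite[Proposition 2.1]{GG},
\[
R_n(\cF)\le C\Bigl(\sigma\sqrt{\frac{v\log(AF/\sigma)}n}
+\frac{Fv\log(AF/\sigma)}n\Bigr).
\]

\end{document}
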